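\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A direct factorization of a double Lambert series]
{A direct factorization of the Andrews--Dixit--Schultz--Yee double Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui and Tang wrote a double Lambert series of Andrews, Dixit, Schultz and Yee as an
infinite product times a single Lambert series, which shows that it is an odd
function. We give a short proof of their formula. One subtraction cancels a
denominator, and what remains is a sum over all pairs of an odd and an even positive
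integer, which factors term by term. We also shorten the proof of a companion identity
conjectured by Amdeberhan, Andrews and Ballantine.
\end{abstract}

\maketitle

\section{Introduction}

Series of the shape $\sum_{n\geq1}a_nq^n/(1-q^n)$ are named after Lambert
\cite{Lam1771}, who used the case $a_n=1$ to count divisors. Many identities among them
are collected in \cite{Sch2020}. Their analogues with two indices of summation, the
double Lambert series, are the subject of a recent study by Amdeberhan, Andrews and
Ballantine \cite{AAB2026}. Throughout this paper $0<|q|<1$, and
\begin{align*}
(a;q)_\infty:=\prod_{j=0}^\infty(1-aq^j).
\end{align*}

The double series considered here comes from partition theory. Andrews, Dixit, Schultz
and Yee \cite{ADSY2017} studied an overpartition analogue $\overline{p}_\omega(n)$ of a
partition function attached to the mock theta function $\omega(q)$, and showed that
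$\overline{p}_\omega(4n+3)$ and $\overline{p}_\omega(8n+6)$ are multiples of $4$. A
second route to these congruences depended on the following statement, which they left
open.

\begin{conjecture}[{\cite[Problem~2]{ADSY2017}}]\label{conj}
The series
\begin{align*}
Y(q):=\sum_{m=1}^\infty\sum_{n=1}^\infty\frac{(-1)^mq^{2mn+m}}{(1-q^{2m-1})(1+q^n)}
\end{align*}
satisfies $Y(-q)=-Y(q)$.
\end{conjecture}

This was settled independently by Fang \cite{Fang2026} and by Cui and Tang
\cite{CT2026}. The latter authors obtained it from an exact formula, and our main
purpose is to give a simpler proof of that formula.

\begin{theorem}[{\cite[Theorem~1.2]{CT2026}}]\label{thm-1}
The series $Y(q)$ factors as
\begin{align}
Y(q)=-q\,\frac{(q^4;q^4)_\infty^4}{(q^2;q^2)_\infty^2}
\sum_{k=1}^\infty\frac{q^{2k}}{1+q^{2k}}.\label{main}
\end{align}
\end{theorem}

The arguments in \cite{CT2026} and \cite{Fang2026} relate $Y(q)$ to several auxiliary
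double series and then use the substitution $q\mapsto-q$. Fang
\cite[Section~3]{Fang2026} asked for a more elementary way to write $Y(q)$ as a
difference of two products of single series. Chen and Xu \cite[Section~3.2]{CX2026}
later proved such a formula with two extra parameters. They compare coefficients in one
parameter, evaluate a finite convolution by partial fractions and reversal of the
summation, and transform the tail of a Lambert series.

The proof below needs no auxiliary double series, no substitution $q\mapsto-q$, and no
evaluation of a convolution. Apart from geometric series, it uses one subtraction of
fractions and one relabelling of indices to factor $Y(q)$ into two single series. One
of these is then converted into an infinite product by the same classical identity
that the three earlier proofs use.

A similar subtraction gives a short proof of the second theorem of Cui and Tang, which
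had been conjectured in \cite[Section~5]{AAB2026} and was proved again in
\cite{CX2026}.

\begin{theorem}[{\cite[Theorem~1.3]{CT2026}}]\label{thm-2}
For every integer $r\geq1$,
\begin{align*}
[q^{2r}]\sum_{m=1}^\infty\sum_{n=1}^\infty\frac{q^{2mn}}{(1-q^{2m-1})(1+q^{2n-1})}
=[q^{2r}]\sum_{n=1}^\infty\frac{(n-1)q^n}{1+q^{2n-1}}.
\end{align*}
\end{theorem}

Sections~\ref{sect:1} and~\ref{sect:2} contain the proofs of Theorems~\ref{thm-1}
and~\ref{thm-2}, respectively. Section~\ref{sect:3} records which steps have
precedents in earlier work.

\section{Proof of Theorem \ref{thm-1}}\label{sect:1}

Since $|1\pm q^k|\geq1-|q|$ for $k\geq1$, the double series below are dominated by
products of geometric series and may be rearranged freely. Put
\begin{align*}
C(q):=\sum_{m=1}^\infty\frac{(-q)^m}{1-q^{2m-1}}.
\end{align*}

The first lemma produces a factor that cancels the denominator $1-q^{2m-1}$ in $Y(q)$.

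\begin{lemma}\label{lem-1}
For every integer $m\geq1$,
\begin{align}
\sum_{n=1}^\infty\frac{q^{2mn}-q^n}{1+q^n}
=(1-q^{2m-1})\sum_{r=1}^\infty\frac{(-q)^r}{(1-q^r)(1-q^{r+2m-1})}.\label{cancel}
\end{align}
\end{lemma}

\begin{proof}
Insert $1/(1+q^n)=\sum_{r\geq1}(-q^n)^{r-1}$ and sum over $n$. The left side becomes
\begin{align*}
\sum_{r=1}^\infty(-1)^r\bigg(\frac{q^r}{1-q^r}-\frac{q^{r+2m-1}}{1-q^{r+2m-1}}\bigg),
\end{align*}
and subtracting the two fractions gives the right side.
\end{proof}

The second lemma says that the sum left after this cancellation is a product.

\begin{lemma}\label{lem-2}
We have
\begin{align}
\sum_{m=1}^\infty\sum_{r=1}^\infty\frac{(-q)^{m+r}}{(1-q^r)(1-q^{r+2m-1})}
=C(q)\sum_{j=1}^\infty\frac{(-q)^j}{1-q^{2j}}.\label{pairs}
\end{align}
\end{lemma}

\begin{proof}
Every set of two positive integers of opposite parity can be written in exactly one
way as $\{r,r+2m-1\}$ with $r,m\geq1$, and in exactly one way as $\{2i-1,2j\}$ with
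$i,j\geq1$. Adding the two elements shows that $m+r=i+j$. The left side therefore
equals
\[
\sum_{i=1}^\infty\sum_{j=1}^\infty\frac{(-q)^{i+j}}{(1-q^{2i-1})(1-q^{2j})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Multiply \eqref{cancel} by $(-q)^m/(1-q^{2m-1})$ and sum over $m\geq1$. By
\eqref{pairs}, the result is
\begin{align}
Y(q)-C(q)\sum_{n=1}^\infty\frac{q^n}{1+q^n}
=C(q)\sum_{j=1}^\infty\frac{(-q)^j}{1-q^{2j}}.\label{two-products}
\end{align}
The last sum is $\sum_{j,k\geq1}(-1)^jq^{(2k-1)j}=-\sum_{k\geq1}q^{2k-1}/(1+q^{2k-1})$.
It cancels the terms with $n$ odd on the left, so
\begin{align}
Y(q)=C(q)\sum_{k=1}^\infty\frac{q^{2k}}{1+q^{2k}}.\label{factored}
\end{align}

The product form of $C(q)$ is classical. Ramanujan's ${}_1\psi_1$ summation
\cite[(5.2.1)]{GR2004} has the special case
\begin{align}
\sum_{n=-\infty}^\infty\frac{x^n}{1-yp^n}
=\frac{(p;p)_\infty^2\,(xy;p)_\infty\,(p/(xy);p)_\infty}
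{(x;p)_\infty\,(p/x;p)_\infty\,(y;p)_\infty\,(p/y;p)_\infty},\label{psi}
\end{align}
valid when $0<|p|<|x|<1$ and $y\neq0$ is not an integral power of $p$. Take
$(p,x,y)=(q^2,-q,q)$. The terms with indices $n$ and $-1-n$ are then equal, and hence
\begin{align*}
C(q)=-\frac{q}{2}\sum_{n=-\infty}^\infty\frac{(-q)^n}{1-q^{2n+1}}
=-q\,\frac{(q^2;q^2)_\infty^2(-q^2;q^2)_\infty^2}{(-q;q^2)_\infty^2(q;q^2)_\infty^2}
=-q\,\frac{(q^4;q^4)_\infty^4}{(q^2;q^2)_\infty^2}.
\end{align*}
Thus \eqref{factored} is \eqref{main}.
\end{proof}

\begin{remark}\label{rem}
Conjecture~\ref{conj} follows from \eqref{factored} without \eqref{psi}. Indeed,
\begin{align*}
C(q)=\sum_{m=1}^\infty\sum_{k=1}^\infty(-1)^mq^{2mk-m-k+1}.
\end{align*}
The exponent is even exactly when $m$ and $k$ have opposite parity, and those terms
cancel under $m\leftrightarrow k$. So $C(q)$ is odd, and therefore so is $Y(q)$.
\end{remark}

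\section{Proof of Theorem \ref{thm-2}}\label{sect:2}

Write $Z(q)$ for the double series and $L(q)$ for the single series in
Theorem~\ref{thm-2}, and put
\begin{align*}
a_k:=\frac{q^k}{1+q^{2k-1}},\qquad
W(q):=\sum_{m=1}^\infty\sum_{n=1}^\infty
\frac{(-1)^{m-1}q^{2mn+m+n-1}}{(1-q^{2m-1})(1+q^{2n-1})}.
\end{align*}
The theorem is the even part of the following identity.

\begin{lemma}\label{lem-3}
We have
\begin{align}
Z(q)=L(q)+Y(q)-W(q).\label{ZLYW}
\end{align}
\end{lemma}

\begin{proof}
For $|x|,|y|<1$,
\begin{align}
\sum_{i=0}^\infty\frac{x^i}{1-yq^{2i}}=\sum_{i=0}^\infty\frac{y^i}{1-xq^{2i}},
\label{swap}
\end{align}
because both sides expand to $\sum_{i,l\geq0}x^iy^lq^{2il}$. For $j,n\geq1$, the
choices $(x,y)=(q^{2j},q)$ and $(x,y)=(q,-q^{2n+1})$ give
\begin{align}
\sum_{m=1}^\infty\frac{q^{2mj}}{1-q^{2m-1}}&=q^j\sum_{k=j}^\infty\frac{q^k}{1-q^{2k}},
\label{tail-1}\\
\sum_{k=1}^\infty a_{k+n}&=\sum_{m=1}^\infty\frac{(-1)^{m-1}q^{2mn+m-n}}{1-q^{2m-1}}.
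\label{tail-2}
\end{align}
Now use \eqref{tail-1} together with
\begin{align*}
a_j-a_{j+n}=\frac{q^j(1-q^n)(1-q^{n+2j-1})}{(1+q^{2j-1})(1+q^{2j+2n-1})}
\end{align*}
to get
\begin{align*}
Z(q)&=\sum_{n=1}^\infty\frac{q^n}{1-q^{2n}}\sum_{j=1}^na_j
=\sum_{n=1}^\infty\frac{q^n}{1-q^{2n}}\sum_{j=1}^\infty(a_j-a_{j+n})\\
&=\sum_{n=1}^\infty\sum_{j=1}^\infty a_{j+n}\,
\frac{1-q^{n+2j-1}}{(1+q^n)(1+q^{2j-1})}\\
&=\sum_{n=1}^\infty\sum_{j=1}^\infty a_{j+n}
\bigg(1-\frac{q^n}{1+q^n}-\frac{q^{2j-1}}{1+q^{2j-1}}\bigg).
\end{align*}
The first term in the bracket contributes $\sum_{k\geq1}(k-1)a_k=L(q)$. By
\eqref{tail-2}, the second contributes $Y(q)$. After the names $j$ and $n$ are
exchanged, \eqref{tail-2} also shows that the third contributes $-W(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Interchanging $m$ and $n$ shows that
\begin{align*}
W(-q)=\sum_{m=1}^\infty\sum_{n=1}^\infty
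\frac{(-1)^{n}q^{2mn+m+n-1}}{(1+q^{2m-1})(1-q^{2n-1})}=-W(q).
\end{align*}
By Remark~\ref{rem}, $Y(q)$ is odd as well. Hence, by \eqref{ZLYW}, the series
$Z(q)-L(q)$ contains no even power of $q$.
\end{proof}

\section{Concluding remarks}\label{sect:3}

Both theorems are due to Cui and Tang, and several of the steps above have precedents.
The product subtracted from $Y(q)$ in \eqref{two-products} is also split off in
\cite[Lemma~2.1]{CT2026}. The geometric expansion in Lemma~\ref{lem-1} appears in
\cite[(1.2)]{Fang2026}, and \eqref{two-products} is precisely the identity for which
Fang requested an elementary proof. The rearrangements \eqref{tail-1} and
\eqref{tail-2} occur in \cite{CT2026}, where $-qW(q)$ is called $N(q)$. Cui, Kumar and
Singh \cite[Section~3]{CKS2026} use a telescoping difference of Lambert terms, like the
one in Lemma~\ref{lem-3}, for a different double series. Symmetry in two indices is
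used to reduce other double series in \cite[Theorem~5.7]{AAB2026} and
\cite[Section~3.1]{CX2026}. The contribution of the present proof is the combination of
Lemmas~\ref{lem-1} and~\ref{lem-2}: once $1-q^{2m-1}$ has been cancelled, the
remaining double series is a product term by term.

The same two steps also account for the parameters of Chen and Xu. Let $|x|\leq1$ and
$0<|z|\leq1$. If $1/(1+q^n)$ is replaced by $x^n/(1+zq^n)$ and $(-q)^m$ by $(-zq)^m$,
the proof of \eqref{two-products} gives
\begin{align*}
\sum_{m=1}^\infty\sum_{n=1}^\infty\frac{(-z)^mx^nq^{2mn+m}}{(1-q^{2m-1})(1+zq^n)}
&=\sum_{m=1}^\infty\frac{(-zq)^m}{1-q^{2m-1}}\sum_{n=1}^\infty\frac{x^nq^n}{1+zq^n}\\
&\quad+\frac{x}{z}\sum_{i=1}^\infty\frac{(-zq)^i}{1-xq^{2i-1}}
\sum_{j=1}^\infty\frac{(-zq)^j}{1-xq^{2j}}.
\end{align*}
Applying \eqref{swap} to the sums over $m$, $i$ and $j$ on the right turns this into
the identity of \cite[Section~3.2]{CX2026}.

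\end{document}
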